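# Non-vanishing elements of odd order lie in the generalized Fitting subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** An element $x$ of a finite group $G$ is non-vanishing if $\chi(x)\ne0$ for all $\chi\in\mathrm{Irr}(G)$. We prove that the order of such an element modulo $F^*(G)$ is a power of 2. We also extend the recently proved Isaacs–Navarro–Wolf conjecture to a theorem on all finite groups.

## 1. Introduction

All groups are finite, and $x_p$ is the $p$-part of $x$. To our knowledge, the best previous results locating a non-vanishing element $x\in G$ are the following.

* If $G$ is solvable, then $x\in F(G)$. Isaacs, Navarro and Wolf [INW] conjectured this and proved it for $x$ of odd order. Rossi [R] and, independently, Yan and Zhang [YZ] proved it in general in 2026.
* If $G$ is arbitrary and the order of $x$ is prime to 6, then $x\in F(G)$. This is due to Dolfi, Navarro, Pacifici, Sanus and Tiep [DNPST].

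In general $x\notin F(G)$: the 3-cycles of $A_7$ are non-vanishing. Non-vanishing elements of even order can even lie outside the generalized Fitting subgroup $F^*(G)$. This left the problem, going back to [DNPST] (see also [DPS]), of whether those of odd order always lie in $F^*(G)$. We prove that they do.

**Theorem A.** *Let $x$ be a non-vanishing element of a finite group $G$. Then $x_p\in F^*(G)$ for every odd prime $p$. In particular, if $x$ has odd order, then $x\in F^*(G)$.*

Our second theorem includes the prime 2.

**Theorem B.** *Let $x$ be non-vanishing in $G$ and let $p$ be any prime. If $x_p\notin O_p(G)$, then $x_p$ induces a nontrivial inner automorphism on a chief factor $S^k$ of $G$, where $S$ is a nonabelian simple group with no character of $p$-defect zero.*

By [GO, Corollary 2], such an $S$ is alternating or sporadic, and $p\le3$. For $p=3$ it is alternating, $Suz$ or $Co_3$. Theorem B therefore gives:

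**Corollary C.** *Let $N\trianglelefteq G$ be solvable or, more generally, have all its nonabelian composition factors of Lie type. Every element of $N$ that is non-vanishing in $G$ lies in $F(G)$.*

The theorem of [R, YZ] is the case where $N=G$ is solvable. It does not directly cover solvable $N<G$, since $x$ need not be non-vanishing in $N$. We do not locate $x_2$ when the exceptional chief factors of Theorem B occur.

**Method.** Rossi glues vectors chosen in the blocks of an imprimitive module. From a minimal cover of the set of choices he obtains two conjugates of $x$ that clash in exactly one block, and their commutator forces a character to vanish. In Section 3 we carry this argument to arbitrary groups, replacing Wolf's classification of the solvable primitive cases [W] by a direct argument. This gives Theorem B.

For odd primes the gluing suffices in Section 3, but for $p=3$ components appear. In Sections 4 and 5 we glue vectors across components. When this leaves a large stabilizer, a character of relative defect zero takes the place of Rossi's commutator character.

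The proofs use the classification of finite simple groups and published tables, but no new machine computation.

## 2. Standard facts

For $R\trianglelefteq N$, a character $\theta\in\mathrm{Irr}(N)$ has *$p$-defect zero relative to $R$* if $(\theta(1)/\psi(1))_p=|N:R|_p$, where $\psi$ is an irreducible constituent of $\theta_R$. Let $x$ be non-vanishing in $G$.

**(F1)** The image of $x$ in any quotient is non-vanishing. If $M\trianglelefteq G$, every $\lambda\in\mathrm{Irr}(M)$ is fixed by a conjugate of $x$, hence by a conjugate of $x_p$ [INW, Lemma 2.3].

**(F2)** If $x_p\in N\trianglelefteq G$ and $D$ is a defect group of a $p$-block of $N$, then a $G$-conjugate of $x_p$ lies in $D$. Indeed, a covering block has a defect group meeting $N$ in $D$. Its characters vanish at $x$ unless $x_p$ is conjugate into that group [N, 5.9 and 9.26].

**(F3)** Comparing degrees gives two ways to produce relative defect zero characters.

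* If $R\le J\trianglelefteq N$ and $p\nmid|N:J|$, every irreducible character of $N$ over such a character of $J$ is again one.
* Let $M\trianglelefteq N$ with $M\le R$, and let $\lambda\in\mathrm{Irr}(M)$. If $\theta\in\mathrm{Irr}(N_\lambda|\lambda)$ has defect zero relative to $R_\lambda$, then $\theta^N$ has defect zero relative to $R$.

**(F4)** Let $R\le N$ be normal in $G$, with $x_p\in N$. If $N$ has a character $\theta$ of $p$-defect zero relative to $R$, then $x_p\in R$.

To see this, take $\chi\in\mathrm{Irr}(G|\theta)$. By (F3), all constituents of $\chi_{N\langle x\rangle}$ have defect zero relative to $R$. Such characters are $R$-projective [KR], so by Green's theorem they vanish on elements whose $p$-part is outside $R$.

**(F5)** Let $B\le Z(X)$ and $\mu\in\mathrm{Irr}(B)$. Suppose that $X/B$ has a character of $p$-defect zero, and that the class of $\mu$ in $H^2(X/B,\mathbb C^\times)$ has $p$-power order. Then some $\eta\in\mathrm{Irr}(X|\mu)$ has $\eta(1)_p=|X:B|_p$. (Pass to an isomorphic character triple with $B$ a central $p$-group, and use [N, 9.10 and 9.12].)

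Finally, $F^*(G)$ consists of the elements that induce inner automorphisms on all factors of a chief series [HB, X.13].

## 3. The clash argument in arbitrary groups

**Proposition 3.1.** *Let $x$ be non-vanishing in $G$, let $u=x_p$, and let $M$ be a minimal normal subgroup. If the image of $u$ lies in $O_p(G/MC_G(M))$, then $u\in MC_G(M)$.*

**Lemma 3.2.** *Let $H$ act on a finite set $\Omega$, and let $u\in O_p(H)$ act nontrivially. Then some subset of $\Omega$ is stabilized by no conjugate of $u$.*

*Proof.* Put $P=\langle u^H\rangle$. Choose one $P'$-orbit in each $P$-orbit, and let $\Delta$ be their union. Since $P/P'$ is abelian, an element of $P$ stabilizing $\Delta$ stabilizes every $P'$-orbit. If a conjugate of $u$ does so, then all of $P$ does, as $H$ permutes these orbits. Then $P=P_\omega P'$, and hence $P=P_\omega$, for every $\omega$. This is a contradiction. ∎

The next lemma is the combinatorial core of [R].

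**Lemma 3.3.** *Let $\mathcal C$ be a set of partial functions $\Omega\to\{1,2\}$ with nonempty domains, where $\Omega$ is finite. Suppose every function $\Omega\to\{1,2\}$ extends a member of $\mathcal C$. Then two members disagree at exactly one point of their common domain.*

*Proof.* Take $\mathcal C$ minimal, and take $f$ extending only one member $c$. Change $f$ at one point $\omega$ of the domain of $c$. The result extends some member $c'\ne c$. As $f$ does not extend $c'$, the domain of $c'$ contains $\omega$. Thus $c$ and $c'$ disagree exactly at $\omega$. ∎

**Lemma 3.4.** *Let $Q$ be a normal $p$-subgroup of a primitive irreducible linear group on a finite vector space $W$. Suppose that $Q$ has no regular orbit on $W$ and is generated by elements that each fix a nonzero vector. Then $p=2$ and $Q'$ is cyclic and nontrivial.*

*Let $\varepsilon$ be the character of $Q'$ of order 2, and let $R$ be the radical of the alternating bimultiplicative form $\beta(a,b)=\varepsilon([a,b])$. There are $w_1,w_2\in W$ whose stabilizers $A_1,A_2$ in $Q$ satisfy $|A_iR:R|=2$, and $\beta(a_1,a_2)=-1$ for $a_i\in A_i\setminus R$.*

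*Proof.* By primitivity, each characteristic abelian subgroup of $Q$ generates a field in $\mathrm{End}(W)$. It is therefore cyclic and fixed-point-free. By P. Hall's theorem [A, 23.9], $Q$ is a central product $X\circ D$. Here $X$ is extraspecial or trivial, and $D$ is either cyclic or a dihedral, semidihedral or generalized quaternion 2-group of order at least 16.

*Suppose $D$ is cyclic.* Choose $w\ne0$ whose stabilizer $A\ne1$ has least order. Since $A\cap Z(Q)=1$, we have $|Q'|=p$ and $A$ is elementary abelian. Commutation identifies $Q/C_Q(A)$ with $\mathrm{Hom}(A,Q')$. Over the field generated by $Z(Q)$, each $wg$ is an eigenvector for $A$, and distinct cosets $gC_Q(A)$ give distinct characters of $A$.

Take $g_1=1,g_2,\dots,g_t$ in distinct cosets, with $t\ge2$, and put $w'=\sum wg_i\neq0$. An element fixing $w'$ permutes these $t$ cosets by multiplication. If $p\nmid t$, it therefore lies in $C_Q(A)$ and fixes each $wg_i$. So it lies in $C_A(g_2)<A$.

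If $|A|>2$, we can take $t=2$ for odd $p$ and $t=3$ for $p=2$, contradicting minimality. Hence $p=|A|=2$. Now take $t=2$. The stabilizer of $w'$ is nontrivial and meets $C_Q(A)$ trivially. Thus $w,w'$ are as required.

*Suppose $D$ is not cyclic.* Let $\langle t\rangle$ be its cyclic subgroup of index 2. Then $Q'=\langle t^2\rangle$, $R=X\langle t^2\rangle$, and $Q/R$ is a four-group. Every element of $Rt$ has a nontrivial fourth power in $Q'$, so it fixes no nonzero vector. Hence stabilizers of nonzero vectors have images of order at most 2 in $Q/R$. They generate $Q$, so two of them have distinct images of order 2. ∎

*Proof of Proposition 3.1 for abelian $M$.* Pass to $H=G/C_G(M)$, which is faithful and irreducible on $V=\mathrm{Irr}(M)$. By (F1), each vector is fixed by a conjugate of $u$. Suppose that the $p$-group $P=\langle u^H\rangle$ is nontrivial.

Write $V=\bigoplus_{W\in\Omega}W$, where $H$ permutes the nonzero summands and $|\Omega|\ge1$ is maximal. Then $H$ is transitive on $\Omega$, and $N_H(W)$ is irreducible and primitive on $W$. Applying Lemma 3.2 to supports of vectors shows that $P$ stabilizes each $W$.

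Let $P_W$ be the group induced by $P$ on $W$. Each conjugate of $u$ fixes a vector of full support, so $P_W$ is generated by elements fixing nonzero vectors. If the $P_W$ had regular orbits, a sum of regular vectors would have trivial stabilizer in $P$, which is impossible. So Lemma 3.4 applies. It gives $p=2$ and data $\varepsilon_W,R_W,w_{W,1},w_{W,2}$. Define an $H$-invariant linear character of $P'$ by
$$\delta(g)=\prod_W\varepsilon_W(g_W).$$

For $f:\Omega\to\{1,2\}$, choose a conjugate $y$ of $u$ fixing $\sum_W w_{W,f(W)}$, and restrict $f$ to $\{W:y_W\notin R_W\}$. This set is nonempty, because $\{g\in P:g_W\in R_W\text{ for all }W\}$ is a proper subgroup of $P$ that is normal in $H$. Lemma 3.3 now gives conjugates $y,y'$ of $u$ with $\varepsilon_W([y,y']_W)=-1$ for exactly one $W$. Thus $\delta([y,y'])=-1$.

So the homomorphism $g\mapsto\delta([u,g])$ on $P$ is nontrivial. It is invariant under the odd part $s$ of $x$. Since $P=C_P(s)[P,s]$, it takes the value $-1$ at some $g\in C_P(s)$. In $H/\ker\delta$ we then have $x^g=xz$, where $z$ is a central involution. Any irreducible character without $z$ in its kernel vanishes at $x$, a contradiction. ∎

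For nonabelian $M$ we need the following lemma. Related results appear in [DNPST, MT].

**Lemma 3.5.** *Let $T$ be nonabelian simple, $A\le\mathrm{Out}(T)$ and $1\ne a\in O_p(A)$. Some $\theta\in\mathrm{Irr}(T)$ is fixed by no $A$-conjugate of $a$.*

*Proof.* We may assume that $a$ has order $p$. We use this observation.

(∗) *It suffices to find $B\trianglelefteq\mathrm{Out}(T)$ such that $A$ normalizes $\langle a\rangle B$, and a $B$-invariant class function on $T$ moved by $a$.*

Indeed, $a$ then moves the $B$-orbit of some irreducible character. So does every $A$-conjugate $a'$, since $\langle a'\rangle B=\langle a\rangle B$.

Every outer automorphism of $T$ moves a conjugacy class [FS, Theorem C]. By (∗) with $B=1$, we may assume that $\langle a\rangle$ is not normal in $A$. Then $\mathrm{Out}(T)$ is nonabelian. By [GLS, 2.5.12], $T$ has type $A_m^\pm$ $(m\ge2)$, $D_m^\pm$ $(m\ge4)$ or $E_6^\pm$ over $\mathbb F_q$, where $q=\ell^f$ with $\ell$ prime.

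Let $O$ be the group of outer diagonal automorphisms, and let $K$ be generated by $O$ and the graph automorphisms. Then $\mathrm{Out}(T)/K\cong C_f$, and $K/O$ is $C_2$ or, for $D_4^+$, $S_3$. The group $O$ is cyclic, except that it is a four-group for $D_m^+$ with $m$ even and $q$ odd.

By Steinberg's theorem, the modules $L(\lambda)$, with $\lambda$ $q$-restricted and in the root lattice, are pairwise nonisomorphic irreducible $T$-modules. Their Brauer characters, extended by zero, are $O$-invariant class functions. If $\alpha$ is the highest root, then $L(\alpha)$ is $K$-invariant and has $f$ distinct conjugates $L(\ell^i\alpha)$. By (∗) with $B=K$, we may assume $a\in K$.

Now $O_p(A\cap K)$ is noncyclic, since $\langle a\rangle$ is not normal in $A$. Thus $p=2$ and $|O|$ is even. So $q$ is odd, and the type is $D_m^\pm$, or $A_m^\pm$ with $m\ge3$.

Suppose $a\notin O$. Then $\langle a\rangle O=O_2(A\cap K)O$ is normalized by $A$. In type $A$, the element $a$ moves $L(2\omega_1+\omega_{m-1})$. In type $D$, label the diagram so that $a$ swaps the last two nodes. Then $a$ moves $L(2\omega_m)$ for even $m$, and $L(\omega_1+2\omega_m)$ for odd $m$. These weights lie in the root lattice, so (∗) applies with $B=O$.

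Finally suppose $a\in O$, so that $O$ is a four-group. It suffices to find a regular $O$-orbit on $\mathrm{Irr}(T)$. In the adjoint algebraic group of type $D_m$, let $s$ be the image of the element of $SO_{2m}$ with torus coordinates $(1,-1,i,\dots,i)$, where $i^2=-1$.

The connected centralizer of $s$ has Weyl group $S_{m-2}$. Also $s$ is fixed by inverting the first two coordinates, and by swapping them while inverting all the others. So the component group of its centralizer has order 4. Consequently a lift $\tilde s$ to the simply connected group is conjugate to all its central multiples.

The class of $s$ is Frobenius-stable, hence so is that of $\tilde s$. By Lang's theorem we may take $\tilde s$ rational. Then $s$ lies in the derived subgroup of the finite dual group, so the characters in its Lusztig series are characters of $T$ [NT, Lemma 4.4]. The Frobenius map acts trivially on the component group, as it does on the centre of the simply connected group. So the semisimple characters in this series form an $O$-orbit of length 4 [L, Proposition 5.1]. ∎

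*Proof of Proposition 3.1 for nonabelian $M$.* We may assume $C_G(M)=1$. Every set of simple factors of $M$ is the support of an irreducible character. So (F1) and Lemma 3.2 show that $u$ normalizes each factor.

If $u\notin M$, it induces a nontrivial $a\in\mathrm{Out}(T)$ on some factor $T$. Here $a\in O_p(A)$, where $A$ is induced by $N_G(T)$. Take $\theta$ from Lemma 3.5, and transport it by elements of $G$ to every factor. Each $G$-conjugate of the resulting product character has its $T$-component in the $A$-orbit of $\theta$, so it is not fixed by $u$. This contradicts (F1). ∎

**Proof of Theorem B.** Put $u=x_p$, and pass to a smallest quotient in which $u\notin O_p(G)$. Let $M$ be minimal normal. Then $uM\in O_p(G/M)$, so $u\in MC_G(M)$ by Proposition 3.1.

If $u$ centralized $M$, then $\langle u^G\rangle$ would be a central extension of a $p$-group. It would be nilpotent, giving $u\in O_p(G)$. So $M=S^k$ is nonabelian and $u$ induces a nontrivial inner automorphism on it. By (F2), applied in $G/C_G(M)$, the group $S$ has no character of $p$-defect zero. ∎

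## 4. Simple groups without characters of 3-defect zero

Let $\mathcal T$ be the set of integers $t\ge0$ such that $3t+1$ has the form $a^2+ab+b^2$. These are exactly the sizes of 3-core partitions [GO]. Equivalently, they are the $t$ for which $S_t$ has a character of 3-defect zero. Since every $a^2+3w^2$ has this form,
$$w^2+e\in\mathcal T\qquad(w\in\mathbb Z,\ e\in\{0,1,5,8\}).$$

In this section $S$ is $Suz$, $Co_3$, or $A_n$ with $n\ge7$ and $n\notin\mathcal T$. Let $j(n)$ be the least $j\geq 0$ with $n-3j\in\mathcal T$. (Cores are used similarly in [MTV].)

**Lemma 4.1.** *The integers $7\le n\le40$ outside $\mathcal T$ are $7,11,13,15,19,23,27,28,29,35,39$, with $j(n)=1$, and $18,31,38$, with $j(n)=2$. For $n\ge11$ we have $j(n)\le n/9$.*

*Proof.* The list is checked directly. Let $n\ge41$. For each $w$, exactly one number $t_w\in\{w^2,w^2+1,w^2+5\}$ is congruent to $n$ modulo 3. Take the largest $w\ge6$ with $t_w\le n$. Then $n\le(w+1)^2+2$, so $n-t_w\le2w+3\le t_w/2$. Hence $3j(n)\le n/3$. ∎

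For a prime $r$, let $\Sigma\le\mathbb F_r^n$ be the module of vectors with coordinate sum zero. The *natural module* for $A_n$ is $\Sigma$ modulo its constant vectors.

**Lemma 4.2.** *There is a nonconstant $\xi\in\Sigma$ whose nonempty level sets have sizes in $\mathcal T$, no three of these sizes being equal.*

*Proof.* By Liouville's formula, a positive integer $N$ prime to 3 has exactly $12\sigma(N)$ representations as $(x^2+xy+y^2)+(z^2+zt+t^2)$, where $\sigma$ is the divisor sum. For $N=3m+2$, both summands are $1$ modulo 3. So every $m\ge0$ is $a+b$ with $a,b\in\mathcal T$.

If $m$ is even, we can take $a,b$ even. Otherwise all four variables would be even in every representation, giving $\sigma(N)=\sigma(N/4)$.

*Case $r\nmid n$.* Write $n=a+b$ with $a,b\in\mathcal T$. Use two values on sets of sizes $a,b$, and add a constant vector to make the sum zero.

*Case $r=2\mid n$.* Use two level sets of even sizes in $\mathcal T$.

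*Case $r\ge5$ and $r\mid n$.* Write $n-2=a+b$ with $a,b\in\mathcal T$. If $r\nmid ab$, use the values $0,2,-b$ with multiplicities $a,b,2$. Otherwise assume $r\mid b$, and use $0,1,2,-2$ with multiplicities $a,b,1,1$. In the first case $n\ne6$, and in the second $a,b\ne1$, so no three sizes are equal.

*Case $r=3\mid n$.* It suffices to write $n$ as a sum of three members of $\mathcal T$ that are congruent modulo 3 and not all equal, and to use the values $0,1,2$. Take $15=0+6+9$ and $27=0+6+21$. For other $n$, put
$$(e_1,e_2,e_3)=\begin{cases}(0,0,0)&n\equiv1,2\pmod 4,\\(1,1,1)&n\equiv0\pmod4,\\(5,5,8)&n\equiv3\pmod4.\end{cases}$$
Then $n-\sum e_i$ is positive and is $1$ or $2$ modulo 4. So it equals $w_1^2+w_2^2+w_3^2$ by the three-square theorem. As it is divisible by 3, the $w_i^2$ are congruent modulo 3. Use the parts $w_i^2+e_i$. If they were all equal, then either $3w_1^2\equiv1,2\pmod4$ or $n=27$, and both are excluded.

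In every case $\xi$ is nonconstant because $n\notin\mathcal T$. ∎

Let $L$ be quasisimple with $L/Z(L)=S$. Let $W$ be a nontrivial absolutely irreducible $L$-module of dimension $d$, written over its field of definition $\mathbb F_q$ of characteristic $r$. Then $S$ acts on the lines (one-dimensional subspaces) of $W$. Call $W$ *exceptional* in the following cases, and define $\Gamma\le S$ as shown.

| $S$ | $W$ | $\Gamma$ |
|---|---|---|
| $A_n$ | natural | $O^r(\mathrm{Stab}_{A_n}(\xi))$ |
| $Suz$ | $d=12$ | $U_5(2)$ |
| $Co_3$ | $d=22$, $r=2$ | $HS$ |
| $Co_3$ | $d=22$, $r=3$ | $McL$ |

**Lemma 4.3.** *Each exceptional module has a line whose stabilizer in $S$ contains $\Gamma$ as a normal subgroup of 2-power index. In the natural module it is spanned by the image of $\xi$. The group $\Gamma$ has a character of 3-defect zero. If $S$ is sporadic, then for every class in $H^2(\Gamma,\mathbb C^\times)$ there is an irreducible projective representation whose degree has 3-part $|\Gamma|_3$.*

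*Proof.* In the natural case the line stabilizer permutes the level sets of $\xi$. It induces a 2-group on them, with kernel $Y=\mathrm{Stab}_{A_n}(\xi)$.

For odd $r$ we have $\Gamma=Y$. This is clear for $r\ge5$. For $r=3$, a 3-cycle in a level set of size at most 4 is inverted in $Y$, because another level set has size at least 2. For $r=2$, the group $\Gamma$ is the product of the alternating groups on the two level sets. In all cases $\Gamma$ is normal in a Young subgroup that has a character of 3-defect zero, so it has one too.

For the sporadic groups we use [At, MAt, HM]. The 12-dimensional modules are reductions of ordinary representations of $6.Suz$, in which $U_5(2)$ fixes a vector. The 22-dimensional modules are self-dual. Their composition factors have dimensions $20,1,1$ for $HS$ and $21,1$ for $McL$, so these subgroups also fix vectors. The subgroups $U_5(2)$ and $HS$ are maximal, and the only maximal overgroup of $McL$ is $McL{:}2$.

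The groups $U_5(2),HS,McL$ have Schur multipliers of orders $1,2,3$. They have 3-defect zero characters of degrees $1215,693,5103$. Also $2.HS$ has a faithful irreducible character of degree $2304$. With (F5), this proves the last claim. ∎

**Lemma 4.4.** *Let $r\ne3$ and $L=A_n$. If $(c-1)(c'-1)=0$ on $W$ for all disjoint 3-cycles $c,c'$, then $W$ is natural.*

*Proof.* For disjoint sets $I,J$, the group $\mathrm{Alt}(J)$ centralizes $[W,\mathrm{Alt}(I)]$. Put $c=(123)$ and $t=(12)(45)$. Since $t$ inverts $c$, and $c$ acts nontrivially on $[W,c]$, there is a nonzero $e\in[W,c](t-1)$.

Now $e\in[W,c]\cap[W,t]$. So $e$ is fixed by $\mathrm{Alt}\{4,\dots,n\}$ and by $\mathrm{Alt}\{3,6,\dots,n\}$, and hence by $\mathrm{Alt}\{3,\dots,n\}$. Define $e_{ab}=eg$, where $g\in A_n$ sends $(1,2)$ to $(a,b)$. From $et=-e$ and $e(1+c+c^2)=0$ we get
$$e_{ba}=-e_{ab},\qquad e_{ab}+e_{bk}+e_{ka}=0.$$
Thus $W$ is a quotient of $\Sigma\otimes\mathbb F_q$, and so is natural. ∎

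Call $g\in S$ *admissible* if it has order 3 and, when $S=A_n$, moves at most $3j(n)$ points. This notion is $\mathrm{Aut}(S)$-invariant. A line is *free* if no admissible element fixes it.

**Proposition 4.5.** *If $W$ is not exceptional, it has a free line.*

*Proof.* We may assume that $L$ is faithful. It suffices to show that the eigenspaces of lifts of admissible elements do not cover $W$. Each such lift has at most $\gcd(3,q-1)$ eigenspaces over $\mathbb F_q$.

**Sporadic groups.** By [HM], either $d\ge64$, or $S=Co_3$, $d=23$ and $r\ge5$. If $t$ conjugates of $g$ generate $S$, then each eigenspace of a lift of $g$ has codimension at least $d/t$. For elements of order 3 we can take $t=2$, except that $t=4$ for the class $3A$ of $Suz$ [FMOW, Theorem 1.3]. That class gives $22880$ subgroups of order 3, and each of the two groups has fewer than $10^8$ such subgroups in total [At].

For $d\ge64$, the proportion of $W$ covered is therefore at most $22880\cdot2^{-16}+10^8\cdot2^{-32}<1$. For $d=23$ it is at most $10^8\cdot5^{-12}<1$.

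**Alternating groups, $r=3$.** View $W$ as an irreducible $\mathbb F_3L$-module. By [FOS, Theorem 1.1], for our values of $n$ there is a regular orbit unless $(L,|W|)$ is $(2.A_7,3^8)$ or $(2.A_{11},3^{16})$. A regular vector spans a free line.

In the two remaining cases the admissible elements are the 3-cycles. Two of their lifts of order 3 generate a subgroup $SL_2(3)$ containing $-1$. So each such lift fixes at most $|W|^{1/2}$ vectors. There are $35<3^4$, respectively $165<3^8$, subgroups to consider.

**The case $n=7$, $r\ne3$.** Suppose $3\mid|Z(L)|$. The Sylow 3-subgroups of $L$ are extraspecial, so $3\mid d$ and the eigenspaces have dimension at most $d/3$. The proportion covered is at most $105q^{-2d/3}$. As $q\equiv1\pmod3$, this is less than 1 unless $d=3$ and $q\in\{4,7\}$. But $A_7$ embeds in neither $PGL_3(4)$ nor $PGL_3(7)$.

Otherwise $L$ is $A_7$ or $2.A_7$. Since $r\neq3$ and $W$ is not natural, the tables [At, MAt] show that an element of order 7 fixes a nonzero vector. Its line is free, because a 7-cycle and a 3-cycle always generate $A_7$.

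**The case $n\ge11$, $r\ne3$.** Identify 3-elements of $A_n$ with their lifts of odd order. Let $g=c_1\cdots c_i$ be a product of $i\le j(n)$ disjoint 3-cycles, and put $C=\langle c_1,\dots,c_i\rangle$. Let $B$ be the preimage of the alternating group on the other $m=n-3i\ge8$ points. It is perfect, contains $Z(L)$ and centralizes $C$.

If $B$ centralized $[W,C]$, then $Z(L)=1$ and Lemma 4.4 would make $W$ natural. So, over $\overline{\mathbb F}_q$, the group $B$ acts nontrivially on the weight space of some nontrivial character of $C$. By [KL, 5.3.7], this space has dimension at least $b(m)$, where $b(8)=4$ and $b(m)=m-2$ for $m\ge9$.

Suppose the character is nontrivial on exactly $s$ of the $c_k$. All characters with this property are conjugate under $N_L(C)\cap N_L(B)$. The number of them taking a given primitive cube root of unity at $g$ is
$$\binom is\frac{2^s-(-1)^s}{3}\ge\lceil i/2\rceil.$$
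So both nontrivial eigenvalues of $g$ have multiplicity at least $h_i=\lceil i/2\rceil\, b(n-3i)$. They lie in $\mathbb F_q$ only if $q\ge4$. Thus the eigenspaces of $g$ cover a proportion at most $\frac52 4^{-h_i}$ of $W$. Counting the subgroups $\langle g\rangle$, the total proportion is at most
$$\frac52\sum_{i=1}^{j(n)}N_i4^{-h_i},\qquad N_i=\frac{n!}{2\cdot3^i\,i!\,(n-3i)!}.$$

* For $n\ge27$, Lemma 4.1 gives $N_i4^{-h_i}\le\rho^i/2$, where $\rho=\frac{n^3}3\,2^{2-2n/3}<\frac19$. The total is less than 1.
* For $n\in\{13,15,18,19,23\}$, the term $i=1$ contributes $\frac52\binom n34^{5-n}<0.02$. The only other term has $n=18$ and $i=2$, and it contributes $\frac52\cdot371280\cdot4^{-10}<0.89$.
* For $n=11$ we refine the estimate. There are 165 subgroups, and fixed spaces have codimension at least 8. As $g$ is conjugate to $g^{-1}$ and $d\ge9$, the other eigenspaces have codimension at least 5. The proportion is at most $165/2^8$ if $q\not\equiv1\pmod3$, and at most $495/4^5$ otherwise. Both are less than 1. ∎

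## 5. Components and the proof of Theorem A

Let $L_1,\dots,L_k$ be a conjugacy class of components of a group $H$, with $S_i=L_i/Z(L_i)\cong S$. Put
$$E=L_1\cdots L_k,\qquad C=C_H(E),\qquad N=CE.$$
Then $F^*(H)\le N$. Bars denote images in $N/C=S_1\times\dots\times S_k$.

**Proposition 5.1.** *Let $S$ be as in Section 4, and let $U$ be an irreducible $\mathbb F_rH$-module not centralized by $E$. Some $v\in U$ satisfies one of the following.*

1. *No element of $\overline{N_v}$ has an admissible coordinate.*
2. *There are subgroups $Y_i=O^r(Y_i)\le L_i$ fixing $v$, whose images $\Gamma_i\le S_i$ are copies of $\Gamma$, such that $\Gamma_1\times\dots\times\Gamma_k$ is normal of 2-power index in $\overline{N_v}$.*

*Proof.* Write $U_N=\bigoplus_sU_s$ with each $U_s$ irreducible. Choose an irreducible $E$-submodule $X_s\le U_s$, and put $F_s=\mathrm{End}_E(X_s)$. Then
$$X_s=\bigotimes_i(W_{s,i}\otimes F_s),$$
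where $W_{s,i}$ is an absolutely irreducible $L_i$-module, possibly trivial, over its field of definition. Each $U_s$ is $E$-homogeneous, so for each $i$ some $W_{s,i}$ is nontrivial.

Choose nonzero vectors $w_{s,i}\in W_{s,i}$, and put $v_s=\bigotimes_iw_{s,i}$ and $v=\sum_sv_s$. Suppose $ce$ fixes $v$, where $c\in C$ and $e\in E$. Then $v_sc=v_se^{-1}\in X_s$. So $c$ stabilizes $X_s$ and acts on it as an element of $F_s$. Hence $e$ fixes the line $F_sv_s$. Therefore its $i$th coordinate fixes the line of $w_{s,i}$, for all $s$ and $i$.

Suppose some nontrivial $W_{s,i}$ is not exceptional. By conjugacy, there is such a module for every $i$. Choosing free lines in these modules gives (1).

Otherwise, choose the vectors of Lemma 4.3 in all the nontrivial $W_{s,i}$, using the same $\Gamma_i$ for every $s$. Let $Y_i^*$ be the preimage of $\Gamma_i$ in $L_i$. Put $Y_i=O^r(Y_i^*)$ if $S$ is alternating, and $Y_i=(Y_i^*)'$ otherwise. Then $Y_i$ fixes each $w_{s,i}$, and (2) holds. ∎

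**Proposition 5.2.** *Let $x$ be non-vanishing in $G$ and put $u=x_3$. Let $M$ be a minimal normal subgroup that is abelian or has $C_G(M)=1$. Put $H=G/M$, and let $E,C,N$ be as above, with $uM\in N\setminus C$. Then $M$ is abelian and $E$ centralizes it.*

*Proof.* Apply (F2) to $N/C\trianglelefteq H/C$. It shows that $S$ has no character of 3-defect zero, so $S$ is as in Section 4. If $S=A_n$, it has a 3-block whose defect group is a Sylow 3-subgroup of $\mathrm{Sym}(3j(n))$. By (F2) again, each coordinate of each conjugate of $u$ then moves at most $3j(n)$ points. In all cases:

(†) *Every conjugate of $u$ has a power with an admissible coordinate.*

Suppose the conclusion fails. Hats denote preimages in $G$. We construct a character of $\hat N$ of 3-defect zero relative to $\hat C$. This contradicts (F4).

**Case 1: $M=T^m$ is nonabelian.** Let $\Omega$ be the set of simple factors of $M$. Since $\mathrm{Out}(T)$ is solvable, $E$ acts nontrivially on $\Omega$. Choose a minimal $H$-submodule $U_1\le\mathbb F_2^\Omega$ not centralized by $E$. Then $U=U_1/C_{U_1}(E)$ is irreducible, and the perfect group $E$ acts nontrivially on it. Take $v\in U$ from Proposition 5.1. Lift it to $\Delta\in U_1$, viewed as a subset of $\Omega$. Then $N_\Delta\le N_v$.

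By [BCLP], some nonprincipal $\tau\in\mathrm{Irr}(T)$ extends to $\mathrm{Aut}(T)$. Let $\lambda\in\mathrm{Irr}(M)$ have component $\tau$ on $\Delta$ and $1$ elsewhere. Its inertia group is $G_\Delta$. By tensor induction it extends to its stabilizer in $\mathrm{Aut}(T)\wr\mathrm{Sym}(m)$, and hence to $G_\Delta$.

By (F1) and (†), alternative (1) is impossible. In alternative (2), the map $y\mapsto\Delta^y-\Delta$ is a homomorphism $Y_i\to C_{U_1}(E)$. It is trivial because $Y_i=O^2(Y_i)$. So $\prod\Gamma_i$ is normal of 2-power index in $\overline{N_\Delta}$, which therefore has a character of 3-defect zero. Multiply this character by an extension of $\lambda$ to $\hat N_\Delta$, and induce to $\hat N$. By Gallagher's theorem and (F3), the result is as required.

**Case 2: $M$ is an $r$-group not centralized by $E$.** Apply Proposition 5.1 to $U=\mathrm{Irr}(M)$, and put $\lambda=v$. By (F1) and (†), alternative (2) holds. The group $J=\hat C_\lambda\hat Y_1\cdots\hat Y_k$ is normal of 2-power index in $\hat N_\lambda$. By (F3), it suffices to find a character of $J$ over $\lambda$ of 3-defect zero relative to $\hat C_\lambda$.

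Modulo $\ker\lambda$, the factors $\hat C_\lambda,\hat Y_1,\dots,\hat Y_k$ commute pairwise. Indeed, their commutators define bimultiplicative maps from their images in $H$ to the central $r$-group $M/\ker\lambda$, and $Y_i=O^r(Y_i)$. In particular, $B_i=\hat Y_i\cap\hat C$ is central in $J$ modulo $\ker\lambda$, and $\hat Y_i/B_i\cong\Gamma_i$.

Any $\psi\in\mathrm{Irr}(\hat C_\lambda|\lambda)$ thus determines linear characters $\mu_i$ of $B_i$. It suffices to choose $\psi$ so that
$$\text{for each }i,\text{ some }\eta_i\in\mathrm{Irr}(\hat Y_i|\mu_i)\text{ has }\eta_i(1)_3=|\Gamma_i|_3.\tag{‡}$$
For then $\psi\times\eta_1\times\dots\times\eta_k$ factors through the central product $J/\ker\lambda$ and has the required degree.

If $S$ is sporadic, every $\psi$ works by Lemma 4.3.

Let $S=A_n$. All the nontrivial $W_{s,i}$ are natural, so $Z(E)$ centralizes $M$. Let $B$ be the preimage of $Z(E)$ in $G$. Commutators of elements of $B$ lie in $C_M(E)=1$, so $B$ is abelian. Also $B_i\le B\le\hat C_\lambda$. We choose an extension $\mu\in\mathrm{Irr}(B)$ of $\lambda$ and take $\psi$ over $\mu$, so that $\mu_i=\mu_{B_i}$.

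*Suppose $r$ is odd.* Take $\mu$ of $r$-power order. For $r=3$, (‡) follows from (F5). For $r\ge5$, the class of $\mu_i$ in $H^2(\Gamma_i,\mathbb C^\times)$ is trivial. This is because $\Gamma_i$ contains a product of alternating groups with 2-power index, so its multiplier is a $\{2,3\}$-group. Again (‡) follows.

*Suppose $r=2$.* We choose $\mu$ so that each $\mu_i$ extends to $\hat Y_i$, which gives (‡) by Gallagher's theorem. Write $\Lambda=\mathrm{Irr}(B)$ additively. It is a module for $\hat E/B=\prod S_i$, and restriction $\Lambda\to U$ is onto, with a trivial module as kernel. Identify $\Sigma$ with the even subsets of $\{1,\dots,n\}$.

First, every extension $\tilde\Sigma\to\Sigma$ of $A_n$-modules whose kernel is a trivial module splits. The submodule $[\tilde\Sigma,A_n]$ has exponent 2 and maps onto $\Sigma$. So it suffices to show $H^1(A_n,\Sigma^*)=0$, where $\Sigma^*=\mathbb F_2^n/\text{constants}$. Shapiro's lemma gives an exact sequence
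$$0=H^1(A_{n-1},\mathbb F_2)\to H^1(A_n,\Sigma^*)\to H^2(A_n,\mathbb F_2)\to H^2(A_{n-1},\mathbb F_2).$$
The last map is injective because $2.A_n$ does not split over $A_{n-1}$. This proves the claim.

Now use the notation from the proof of Proposition 5.1, where here $F_s=\mathbb F_2$. Since $C_U(E)=0$, for each $s$ we can choose $i(s)$ with $W_{s,i(s)}$ nontrivial. Varying that tensor factor of $v_s$ defines an $S_{i(s)}$-homomorphism $\Sigma\to U$ sending $\xi$ to $v_s$. By the claim it lifts to an $S_{i(s)}$-homomorphism $\varphi_s:\Sigma\to\Lambda$. Put
$$\mu=\sum_s\varphi_s(\xi).$$

For $X\le\prod S_i$, let $o_X:C_\Lambda(X)\to H^2(X,\mathbb C^\times)$ be the obstruction homomorphism. Its kernel consists of the characters that extend to the preimage of $X$ in $\hat E$. It remains to show that each $\varphi_s(\xi)$ is fixed by $\Gamma_i$ and killed by $o_{\Gamma_i}$.

Suppose $i\ne i(s)$. Then $\Gamma_i$ fixes the image of $\varphi_s(\Sigma)$ in $U$ pointwise. Since $\Gamma_i=O^2(\Gamma_i)$ and $2\varphi_s(\Sigma)=0$, it also fixes $\varphi_s(\Sigma)$ pointwise. The homomorphism $o_{\Gamma_i}\circ\varphi_s$ is $S_{i(s)}$-invariant. It is therefore zero, as $\Sigma=[\Sigma,A_n]$.

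Suppose $i=i(s)$. Then $\Gamma_i=\mathrm{Alt}(\xi)\times\mathrm{Alt}(\xi^c)$ fixes $\varphi_s(\xi)$, and the obstruction has order at most 2. The 2-part of $H^2(\Gamma_i,\mathbb C^\times)$ comes from the double covers of the two factors. It is thus detected on the four-groups $K$ supported on four points of $\xi$ or of $\xi^c$. Say these points are $1,2,3,4$. Then $\xi$ is a sum of pairs $\{a,b\}$ with $a,b\ge5$, and possibly $\{1,2,3,4\}$.

* The pairs are conjugate under $N_{A_n}(K)$, so $o_K\circ\varphi_s$ takes the same value in $H^2(K,\mathbb C^\times)\cong C_2$ on all of them. The relation $\{5,6\}+\{6,7\}+\{5,7\}=0$ forces this value to be zero.
* We have $\{1,2,3,4\}=\sum_{g\in K}\{1,5\}^g$. So composing $\varphi_s(\{1,5\})$ with the transfer from the preimage of $K$ to $B$ gives an extension of $\varphi_s(\{1,2,3,4\})$.

Thus $o_K(\varphi_s(\xi))=0$, which completes the proof. ∎

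**Proof of Theorem A.** For $p\ge5$, Theorem B gives $x_p\in O_p(G)$. Let $G$ be a minimal counterexample for $u=x_3$. Let $M$ be minimal normal and put $H=G/M$. Then $uM\in F^*(H)$. As $u\notin F^*(G)$, it follows that $u\notin MC_G(M)$. If $M$ is nonabelian, minimality applied to $G/C_G(M)$ gives $C_G(M)=1$.

The element $uM$ lies in the product of $F(H)$ and those components of $H$ that it does not centralize. By Proposition 5.2, all these components have trivial image in $G/MC_G(M)$. So the image of $u$ lies in $O_3(G/MC_G(M))$. Proposition 3.1 now gives $u\in MC_G(M)$, a contradiction. ∎
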